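# Resolver Logic: A Short Decidability Proof with Word Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resolver logic compares the values of quantitative automata under quantification over infinite words and over strategies that resolve nondeterminism. Henzinger, Mazzocchi, and Saraç showed that its model-checking problem is decidable. For formulas of fixed size, they placed it in $d$-ExpTime when there are $d>0$ quantifier alternations, and in PTime when there are none. We give a simpler proof of the full theorem. We encode assignments so that every labeled tree is a valid code, and we replace each weight by the sign of its difference from a guessed value. All reasoning about values is then done by one word automaton of constant size. The proof needs neither a custom acceptance condition nor any theorem about tree automata.

## 1 Introduction

Checking a claimed value of a run takes very little information about its weights. Consider a run with weights $9,3,4,3,4,\ldots$ and the claim that their limit superior is $4$. If we record only whether each weight is below, equal to, or above $4$, we obtain $1,-1,0,-1,0,\ldots$, and the claim now says that the limit superior is $0$. This is an $\omega$-regular condition over three letters. It is the same condition for every automaton, every set of weights, and every claimed value.

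We use this observation to simplify the model checking of *resolver logic* [4]. A resolver $f$ makes the nondeterministic choices of an automaton $\mathcal A$ as the input arrives, and so gives each word $w$ a value $\mathcal A^f(w)$. The logic quantifies over resolvers and words and constrains these values arithmetically. For example,
$$\forall f:\exists g:\forall w:\ \mathcal A^f(w)\le \mathcal B^g(w)$$
says that $\mathcal B$ strategically dominates $\mathcal A$.

**Relation to prior work.** The theorem is due to Henzinger, Mazzocchi, and Saraç [4, Theorem 4.2], whose proof is the only earlier one we know. They first convert $\mathsf{Inf}$- and $\mathsf{Sup}$-automata into $\mathsf{LimInf}$-automata. They then build a nondeterministic parity tree automaton with three families of states and four groups of transitions. It checks that its input encodes an assignment, waits for the runs to stabilize, bounds their later weights, and cycles through all pairs of variables to confirm that the guessed values recur. Finally, they invoke the complementation theorem for tree automata [8]. We keep their outer plan: encode assignments as trees, guess the values, and spend one exponential on each alternation.

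Our other tools are classical. Chatterjee, Doyen, and Henzinger [1] use thresholds to pass from quantitative to boolean automata. Describing a branch by a tree of directions is folklore. Our negation step is the game argument of Gurevich and Harrington [3] and Emerson and Jutla [2], as presented by Thomas [11]. We claim no novelty for it, and prove it because it takes only a paragraph in our notation. Laroussinie and Markey [5] analyze quantifier alternation over trees of arbitrary arity for quantified CTL, using a richer class of tree automata.

**Contributions of this paper.** Three changes make the tree automaton of [4] unnecessary.

First, every tree denotes a word or a resolver, so there is no well-formedness condition to check or to preserve under negation.

Second, the correctness of all guessed values becomes one condition on signs, given in line (3) below. For formulas of fixed size, *any* automaton for it will do. This removes the conversion between value functions, the waiting phase, and the cyclic counter, together with their correctness arguments.

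Third, we keep every formula in the form "for some labeling, a deterministic word automaton accepts every branch." An existential quantifier then leaves the automaton unchanged. Since the automaton reads one direction at a time, the bounds hold directly when the alphabet is part of the input.

We use no result of [4]. Our imports are Facts 2.3–2.5. The first two are the usual ingredients of the tree-automata results used in [4], and the third is used there as well.

## 2 Definitional Framework

Alphabets are finite and nonempty. For $w=\sigma_0\sigma_1\ldots\in\Sigma^\omega$, we write $w_{<i}$ for the prefix of length $i$.

**Definition 2.1 (automaton).** A *quantitative automaton* $\mathcal A=(\Sigma,Q,s,\Delta,\mu,\nu)$ has a finite state set $Q$, an initial state $s$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, weights $\mu\colon\Delta\to\mathbb N$ written in binary, and a value function $\nu\in\{\mathsf{Inf},\mathsf{Sup},\mathsf{LimInf},\mathsf{LimSup}\}$. Every state has a transition on every letter. The value of an infinite run is $\nu$ applied to its sequence of weights.

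**Definition 2.2 (resolver).** A *history* is a finite run from $s$. A *resolver* $f$ maps each history and letter $\sigma$ to a $\sigma$-successor of the last state of the history. Following $f$ on $w\in\Sigma^\omega$ yields one run, whose value we denote by $\mathcal A^f(w)$.

A *parity automaton* is a finite automaton on infinite words whose states carry natural numbers, called priorities. A run accepts if the largest priority it sees infinitely often is even. Deterministic automata are complete, and their *size* is the number of states times the number of letters. In a *parity game*, Eve and Adam move along the edges of a graph without dead ends, and Eve wins the plays that satisfy the same condition. A strategy is *positional* if its moves depend only on the current position.

**Fact 2.3 (determinization [9, 7]).** Given a nondeterministic parity automaton with $\ell$ states and $a$ letters, one can compute in time $2^{\mathrm{poly}(\ell)}\cdot\mathrm{poly}(a)$ a deterministic parity automaton with $\mathrm{poly}(\ell)$ priorities for its language. The same holds for the complement, by adding $1$ to the resulting priorities. In particular, parity automata are effectively closed under boolean operations.

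**Fact 2.4 (parity games [2, 12]).** In a parity game on a countable graph with finitely many priorities, one of the players has a positional winning strategy from the initial position. On a finite graph with $E$ edges and $k$ priorities, the winner is computable in time $E^{O(k)}$.

**Fact 2.5 (arithmetic [6, 10]).** The truth of existential Presburger sentences with binary constants is decidable. It is in PTime when the number of variables is fixed.

## 3 Resolver Logic

**Definition 3.1 (resolver logic [4]).** Let $\mathsf{QA}$ be a set of $n$ quantitative automata over $\Sigma$. Let $W$ be a set of word variables and $F$ a set of resolver variables. Each $x\in W$ ranges over $\Sigma^\omega$. Each $y\in F$ ranges over the resolvers of a specified automaton $\mathcal A_y=(\Sigma,Q_y,s_y,\Delta_y,\mu_y,\nu_y)$ in $\mathsf{QA}$. A closed formula has the form
$$\Psi=\nabla_1x_1:\ldots:\nabla_mx_m:\varphi,$$
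where $\nabla_i\in\{\exists,\forall\}$, the $x_i$ enumerate $W\cup F$, and $\varphi$ is an existential Presburger formula with free variables $v_{(x,y)}$ for $(x,y)\in W\times F$. When $x$ is assigned $w$ and $y$ is assigned $f$, the variable $v_{(x,y)}$ stands for $\mathcal A_y^f(w)$. These numbers form the *value vector* of the assignment.

Model checking asks whether $\Psi$ is true over $\mathsf{QA}$. As in [4], we put $|\Psi|=n+m+|\varphi|$, where $|\varphi|$ counts the quantifiers of $\varphi$. Alternations are counted in $\nabla_1,\ldots,\nabla_m$. We write $N$ for the length of the whole input, including $\Sigma$, the automata, and $\varphi$.

**Theorem 3.2.** *Resolver logic has a decidable model-checking problem. For fixed $|\Psi|$, the problem is in PTime for formulas without quantifier alternation, and in $d$-ExpTime for formulas with $d>0$ alternations.*

The proof has three steps: we let all variables range over trees, describe the models of $\varphi$ by a word automaton, and eliminate the quantifiers. The first step is carried out in full below. For the other two, we give the statements here and the complete proofs in the appendix.

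**Trees.** For an alphabet $\Lambda$, a *$\Lambda$-tree* is a map $t\colon\Sigma^*\to\Lambda$.

A $\Sigma$-tree $t$ denotes the word obtained by following its labels from the root. This is the unique $w=\sigma_0\sigma_1\ldots$ with $\sigma_i=t(w_{<i})$ for all $i$. Every word arises in this way: take $t(u)=\sigma_{|u|}$.

For $y\in F$, let $\mathrm{next}_y(q,\sigma,p)$ be $p$ if $(q,\sigma,p)\in\Delta_y$, and a fixed $\sigma$-successor of $q$ otherwise. A $Q_y$-tree $t$ denotes the resolver that answers $\sigma$ with $\mathrm{next}_y(q,\sigma,t(u\sigma))$ after a history that reads $u$ and ends in $q$. Its run on $w$ is given by
$$q^y_0=s_y,\qquad q^y_{i+1}=\mathrm{next}_y\big(q^y_i,\sigma_i,t(w_{<i+1})\big).\tag{1}$$
Given any resolver $f$, label each $u$ by the state that $f$ reaches on $u$. By induction on $i$ in (1), this tree produces the same run as $f$ on every word.

Hence the truth of $\Psi$ is unchanged if each $x\in W$ ranges over *all* $\Sigma$-trees $t_x$, and each $y\in F$ over *all* $Q_y$-trees $t_y$. We regard a tuple of trees as one tree over the product of their alphabets.

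**Parity Word Automata.** For a $\Lambda$-tree $t$, a $\Gamma$-tree $c$, and a word $w=\sigma_0\sigma_1\ldots$, let $\langle t,c,w\rangle$ be the infinite word whose $i$th letter is $(t(w_{<i}),c(w_{<i}),\sigma_i)$.

**Definition 3.3 (verifier).** A *verifier* for a set $T$ of $\Lambda$-trees is a deterministic parity automaton $\mathcal D$ over $\Lambda\times\Gamma\times\Sigma$, for some alphabet $\Gamma$, such that
$$t\in T\iff\text{there is a $\Gamma$-tree $c$ such that $\mathcal D$ accepts $\langle t,c,w\rangle$ for all $w\in\Sigma^\omega$.}$$
We call such a tree $c$ a *certificate*. A verifier for a formula is a verifier for the set of tuples of trees that satisfy it.

**Lemma 3.4.** *Verifiers for $\varphi$ and for $\neg\varphi$ are computable. For fixed $|\Psi|$, they are computable in polynomial time and have $O(1)$ priorities.*

The certificate names a value vector at its root. The verifier follows the runs (1), compares their weights with this vector, and passes the outcomes to an automaton of constant size.

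**Handling Quantifiers.** Suppose that $\mathcal D$ is a verifier for a set $T$ of $(\Lambda\times\Lambda')$-trees. If we regroup its alphabet as $\Lambda\times(\Lambda'\times\Gamma)\times\Sigma$, the same automaton is a verifier for $\{t\mid\exists t':(t,t')\in T\}$. An existential quantifier thus only moves a variable into the certificate. It remains to handle negation and to evaluate a formula without free variables.

**Lemma 3.5.** *Let $\mathcal D$ be a verifier of size $S$, with $k$ priorities, for a set $T$ of $\Lambda$-trees.*

1. *A verifier for the complement of $T$, with $\mathrm{poly}(S)$ priorities, is computable in time $2^{\mathrm{poly}(S)}$.*
2. *If $|\Lambda|=1$, one can decide in time $S^{O(k)}$ whether the unique $\Lambda$-tree belongs to $T$.*

Both parts come from viewing a certificate as a strategy against an opponent who chooses the branch. Theorem 3.2 follows from Lemma 3.4, $d$ applications of part 1, and one application of part 2.

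## 4 Applications of Verifiers

Strategic dominance has the prefix $\forall f:\exists g:\forall w$. So does inclusion between the hyperproperties specified by two automata, which is the same formula with $=$ in place of $\le$. Theorem 3.2 therefore gives the 2-ExpTime bounds of [4] for both problems.

A verifier, however, already has a universal word quantifier built in. For boolean automata this saves one exponential.

**Corollary 4.1.** *For automata with weights in $\{0,1\}$, strategic dominance and hyperproperty inclusion can be checked in ExpTime.*

## 5 Conclusion

We derived the model-checking theorem for resolver logic from word automata and parity games. The input automata enter the construction only through the computation of weights along a branch. Their long-run behavior is judged by one condition that depends only on the variables and the value functions. This separation relies on the four value functions commuting with nondecreasing maps, so limit averages and discounted sums would need a different argument.

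## Appendix: Omitted Proofs

### Proofs of Section 3

**Proof of Lemma 3.4.** Let $g_0g_1\ldots$ be a sequence with finitely many distinct entries. Each value function $\nu$ returns the least or greatest entry among those that occur, or among those that occur infinitely often. So $\nu$ returns an entry of the sequence and commutes with nondecreasing maps. In particular, for every integer $b$,
$$\nu(g_0g_1\ldots)=b\iff\nu\big(\operatorname{sgn}(g_0-b)\operatorname{sgn}(g_1-b)\ldots\big)=0.\tag{2}$$

Let $\Gamma$ be the set of vectors $z=(z_{x,y})_{(x,y)\in W\times F}$ in which each $z_{x,y}$ is a weight of $\mathcal A_y$. Every value vector lies in $\Gamma$. Using Fact 2.5, compute the set $Z\subseteq\Gamma$ of vectors that satisfy $\varphi$. To treat $\neg\varphi$, replace $Z$ by $\Gamma\setminus Z$.

*A condition on signs.* Given a tuple $t$ of trees for the variables, a vector $z\in\Gamma$, and a word $w=\sigma_0\sigma_1\ldots$, put
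$$e^x_i=\begin{cases}1&\text{if }t_x(w_{<i})=\sigma_i,\\0&\text{otherwise,}\end{cases}\qquad r^{x,y}_i=\operatorname{sgn}\big(\mu_y(q^y_i,\sigma_i,q^y_{i+1})-z_{x,y}\big),$$
where $q^y_0q^y_1\ldots$ is the run (1) of $t_y$ on $w$. These sequences are the tracks of a word $\beta(t,z,w)=\beta_0\beta_1\ldots$ over the alphabet $\Theta=\{0,1\}^W\times\{-1,0,1\}^{W\times F}$. Let $L\subseteq\Theta^\omega$ be defined by the condition
$$\bigwedge_{(x,y)\in W\times F}\big(e^x=1^\omega\ \Rightarrow\ \nu_y(r^{x,y})=0\big).\tag{3}$$
The equality $e^x=1^\omega$ holds for exactly one $w$, namely the word denoted by $t_x$. For this $w$, (2) shows that $\nu_y(r^{x,y})=0$ iff $z_{x,y}$ is the value of $v_{(x,y)}$ under $t$. Hence
$$z\text{ is the value vector of }t\iff\beta(t,z,w)\in L\text{ for all }w\in\Sigma^\omega.\tag{4}$$

Condition (3) is a boolean combination of statements "$\theta$ occurs" and "$\theta$ occurs infinitely often" with $\theta\in\Theta$, and each of these has a two-state parity automaton. By Fact 2.3, we can compute a deterministic parity automaton $\mathcal K$ for $L$ from $W$, $F$, and $(\nu_y)_{y\in F}$ alone. For fixed $|\Psi|$, this takes constant time.

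*The verifier.* On input $\langle t,c,w\rangle=a_0a_1\ldots$, the automaton $\mathcal D$ reads $z=c(\varepsilon)$ from $a_0$ and enters a rejecting sink if $z\notin Z$. Otherwise, its state after $a_0\ldots a_i$ is
$$\big(z,\ a_i,\ (q^y_i)_{y\in F},\ p_i\big),$$
where $p_i$ is the state of $\mathcal K$ after $\beta_0\ldots\beta_{i-1}$. The priority of this state is that of $p_i$. The state and the next letter $a_{i+1}$ determine $(q^y_{i+1})_{y\in F}$ by (1), hence $\beta_i$, and hence $p_{i+1}$. This defines the transitions.

Thus $\mathcal D$ accepts iff $z\in Z$ and $\beta(t,z,w)\in L$. By (4), a tuple $t$ has a certificate iff its value vector lies in $Z$, as required.

Finally, $|\Sigma|\le N$ and $|\Gamma|\le N^{m^2}$. There are at most $N^m$ labels for $t$ and at most $N^m$ tuples $(q^y)_{y\in F}$. For fixed $|\Psi|$, both $Z$ and $\mathcal D$ are therefore computable in polynomial time, and $\mathcal D$ has $O(1)$ priorities because $\mathcal K$ does. ∎

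**Proof of Lemma 3.5.** Let $\mathcal D$ have alphabet $\Lambda\times\Gamma\times\Sigma$, state set $Q$, initial state $s$, and transition function $\delta$. For a $\Lambda$-tree $t$, consider the following parity game, which starts at $(\varepsilon,s)$.

- At $(u,q)\in\Sigma^*\times Q$, Eve chooses $\gamma\in\Gamma$ and moves to $(u,q,\gamma)$.
- At $(u,q,\gamma)$, Adam chooses $\sigma\in\Sigma$ and moves to $\big(u\sigma,\delta(q,(t(u),\gamma,\sigma))\big)$.

Both positions have the priority of $q$. If Eve always chooses $c(u)$ at $(u,q)$ and Adam spells $w$, then she wins iff $\mathcal D$ accepts $\langle t,c,w\rangle$. So a certificate gives her a winning strategy. Conversely, once a strategy of Eve is fixed, Adam's choices $u$ determine the play so far, and thus her next choice $c(u)$. If the strategy is winning, this tree $c$ is a certificate. Therefore Eve wins the game iff $t\in T$.

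*Part 1.* Let $\Gamma'$ be the set of maps $Q\times\Gamma\to\Sigma$. Adam's positional strategies are exactly the $\Gamma'$-trees $c'$, where he plays $c'(u)(q,\gamma)$ at $(u,q,\gamma)$. By Fact 2.4, $t\notin T$ iff one of them is winning.

Let $\mathcal N$ be the nondeterministic parity automaton over $\Lambda\times\Gamma'\times\Sigma$ with the states, initial state, and priorities of $\mathcal D$, and with the transitions
$$q\xrightarrow{(\lambda,\rho,\sigma)}\delta(q,(\lambda,\gamma,\sigma))\qquad\text{for every $\gamma\in\Gamma$ such that }\rho(q,\gamma)=\sigma.$$
The infinite runs of $\mathcal N$ on $\langle t,c',w\rangle$ are exactly the state sequences of the plays in which Adam follows $c'$ and spells $w$. Hence $c'$ is winning iff $\mathcal N$ rejects $\langle t,c',w\rangle$ for all $w$. A deterministic parity automaton for the complement of the language of $\mathcal N$ is therefore a verifier for the complement of $T$. Since $\mathcal N$ has at most $S$ states and $S^{S+1}$ letters, Fact 2.3 gives the stated bounds.

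*Part 2.* If $|\Lambda|=1$, the component $u$ affects neither the available choices nor the states of $\mathcal D$. Deleting it leaves a parity game with the same winner, at most $2S$ edges, and $k$ priorities. Fact 2.4 applies. ∎

**Proof of Theorem 3.2.** Split the prefix of $\Psi$ into maximal blocks $X_d,\ldots,X_0$ of like quantifiers. Writing each universal block as $\neg\exists X_j:\neg$ puts $\Psi$ in the form
$$[\neg]\ \exists X_d:\neg\exists X_{d-1}:\ \cdots\ \neg\exists X_0:[\neg]\,\varphi,$$
where the two bracketed negations may be absent. There are exactly $d$ unbracketed negations.

Start from the verifier for $[\neg]\varphi$ given by Lemma 3.4 and work outward. Move each existential block into the certificate, and apply Lemma 3.5(1) at each unbracketed negation. After $X_d$, no free variable remains, so $\Lambda$ is an empty product and has one letter. Apply Lemma 3.5(2), and invert the answer if the leading negation is present. Every step is effective, which proves decidability.

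Now fix $|\Psi|$, and let the last verifier have size $S$ and $k$ priorities. If $d=0$, then $S=\mathrm{poly}(N)$ and $k=O(1)$, so the whole procedure takes polynomial time.

For $d>0$, call a quantity *$j$-exponential* if it is at most $\exp_j(\mathrm{poly}(N))$, where $\exp_0(a)=a$ and $\exp_{j+1}(a)=2^{\exp_j(a)}$. By induction using Lemma 3.5(1), the verifier obtained after $j\ge1$ negations is computed in $j$-exponential time and has $(j-1)$-exponentially many priorities. Thus $k$ and $\log S$ are both $(d-1)$-exponential. The last step takes time $S^{O(k)}=2^{O(k\log S)}$, which is $d$-exponential. ∎

### Proofs of Section 4

**Proof of Corollary 4.1.** Let $\sim$ be $\le$ or $=$. The pairs $(r,r')$ of $\{0,1\}$-sequences with $\nu_{\mathcal A}(r)\sim\nu_{\mathcal B}(r')$ form a language over four letters. As for (3), it has a deterministic parity automaton $\mathcal K$ of constant size.

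Take $|\Gamma|=1$. As in the proof of Lemma 3.4, let $\mathcal D$ follow the runs (1) of the trees for $f$ and $g$, but now let it pass their weights to $\mathcal K$. Then $\mathcal D$ is a verifier of polynomial size for $\forall w:\mathcal A^f(w)\sim\mathcal B^g(w)$. The remaining prefix is $\neg\exists f:\neg\exists g$, which needs one application of Lemma 3.5(1). The result has exponential size and polynomially many priorities, so Lemma 3.5(2) finishes in exponential time. ∎
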